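\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ver}{\mathcal V}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\Hess}{\operatorname{Hess}_p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Hsiang--Kleiner theorem in Finsler geometry]{The Hsiang--Kleiner theorem fails for Finsler metrics of positive flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
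We construct a Finsler metric of positive flag curvature on $S^2\times S^2$ invariant under the diagonal action of $SO(3)$, and one on $S^6\times S^6$ invariant under the diagonal action of $G_2$. Hence neither the Hsiang--Kleiner theorem nor the classification of positively curved even-dimensional manifolds of cohomogeneity one extends to Finsler geometry. We also show that a closed simply connected Finsler four-manifold with positive flag curvature and an effective isometric action of a two-torus is diffeomorphic to $S^4$ or $\mathbb{CP}^2$.
\end{abstract}
\maketitle

\section{Introduction}

Continuous symmetry places strong restrictions on a positively curved Riemannian manifold. The model result is due to Hsiang and Kleiner \cite{HK}: a closed simply connected four-manifold with positive sectional curvature and a non-zero Killing field is homeomorphic to $S^4$ or $\mathbb{CP}^2$ (diffeomorphic, by \cite{GW}). It was followed by the maximal symmetry rank theorem \cite{GS} and by Verdiani's theorem \cite{Ver} that, in even dimensions, a closed simply connected positively curved manifold of cohomogeneity one is a rank one symmetric space. The role of the symmetry has become clear only recently. Brendle and Hung \cite{BH} have constructed positive sectional curvature on $S^2\times S^2$, and further examples on products of spheres have followed \cite{GFL1,GFL2,CGS,LP}. By \cite{HK}, no such metric on $S^2\times S^2$ has a non-zero Killing field.

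Several parts of this theory hold for Finsler metrics of positive flag curvature. This is so for the Bonnet--Myers and Synge theorems, for the existence of fixed points of torus actions in even dimensions (see \cite[\S 1]{XZ}), and for the list of even-dimensional homogeneous examples \cite{XDHH}. The proof of Hsiang and Kleiner, however, compares angles in the orbit space, and to our knowledge it has remained open whether their theorem is true for Finsler metrics. In this paper we show that it is not. There is a positively curved Finsler metric on $S^2\times S^2$ which is invariant under $SO(3)$, and this action has cohomogeneity one. The same proof gives a $G_2$-invariant metric on $S^6\times S^6$. Our metrics are not reversible, and we do not decide the question for reversible ones.

The main tool is the curvature formula for a submersion. Huber and Javaloyes \cite{HJ} established O'Neill's equations for pseudo-Finsler submersions, extending the inequality of \'Alvarez Paiva and Dur\'an \cite{AD}. These identities do not require a positive definite fundamental tensor. We prove a similar identity directly for the submersion $\M\times\Gamma\to\M$ behind Cheeger's deformation \cite{Che,Zil}, starting from a Hamiltonian on $\M$ which is not strongly convex. Only the quotient is a Finsler metric. The degeneracy allows us to use two canonical transformations which are singular along the factors of the product. The plan of perturbing a Cheeger deformation beyond first order is that of \cite{BH} (see also \cite{BDS}), but our perturbations have no Riemannian counterpart.

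The sections are arranged as follows. In Section \ref{cot}, we describe the flag curvature by a quadratic form which makes sense for any Hamiltonian. In Section \ref{cheeger}, we obtain the submersion formula for this form (Proposition \ref{oneill}). In Section \ref{product}, we introduce a degenerate product metric and locate the flat flags of its Cheeger deformation (Lemma \ref{zeros}). In Section \ref{canonical}, we show that the canonical transformations create curvature on these flags at second order (Proposition \ref{gain}). The metrics are constructed in Section \ref{metrics} (Theorem \ref{main}). In the last Section \ref{torus}, we prove that the conclusion of Hsiang and Kleiner is recovered when the circle is replaced by a two-torus (Theorem \ref{twotorus}).

\section{Flag curvature in the cotangent bundle}\label{cot}

Finsler metrics are assumed smooth and strongly convex on the whole slit tangent bundle. By the Legendre transform, a Finsler metric $F$ on $\M$ is the same as a smooth function $E=\frac12(F^*)^2$ on $T^*\M\setminus0$ which is positively homogeneous of degree two and has positive definite fiber Hessian $\Hess E$.

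The Legendre transform sends the horizontal vectors of a submersion $\sigma:\M\to\mathcal B$ to the covectors $\dif\sigma^*\xi$. Therefore $\sigma$ is a Finsler submersion, in the sense of \cite{HJ}, whenever
\begin{equation}\label{dualsub}
F^*(\dif\sigma^*\xi)=\tilde F^*(\xi)\quad\text{for all }\xi\in T^*\mathcal B .
\end{equation}
Indeed, differentiating in $\xi$ shows that the Legendre dual of $\dif\sigma^*\xi$ projects onto that of $\xi$.

Fix a Riemannian metric on $\M$ and use it to identify $T^*\M$ with $T\M$. We write a tangent vector to $T^*\M$ at $z=(x,p)$ as $(a,q)$, where $q$ is the variation of $x$ and $a$ is the covariant variation of $p$. The symplectic form and the Hamiltonian vector fields are given by
\[
\Omega((a,q),(\tilde a,\tilde q))=\ip{q}{\tilde a}-\ip{a}{\tilde q},\qquad \Omega(X_f,\cdot)=\dif f .
\]
The vertical distribution $\ver=\{q=0\}$ is Lagrangian.

\begin{definition}
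Let $E$ be any smooth function on an open subset of $T^*\M$, with Hamiltonian flow $\phi_s$, and let $\Lambda$ be a Lagrangian distribution. For a section $\xi(s)$ of $\Lambda$ along an orbit, put $\xi_k=\frac{\dif^k}{\dif s^k}\big|_{s=0}\dif\phi_{-s}\,\xi(s)$ and
\[
Q^\Lambda_E(\xi)=\tfrac32\,\Omega(\xi_1,\xi_2)+\tfrac12\,\Omega(\xi_0,\xi_3).
\]
We write $Q_E$ for $Q_E^\ver$.
\end{definition}

This is a form of the curvature of Jacobi curves \cite{AG,DV}. Like the cometric formula of \cite{MMM} in the Riemannian case, it does not involve the inverse of $\Hess E$.

\begin{lemma}\label{Qlemma}
The following hold.
\begin{enumerate}[(i)]
\item $Q_E^\Lambda(\xi)$ depends only on the $1$-jet of $\xi$ at $s=0$.
\item If $\psi$ is symplectic, then $Q_{E\circ\psi}(\xi)=Q_E^{\psi_*\ver}(\psi_*\xi)$.
\item Suppose that $E$ comes from a Finsler metric. Let $v$ be the velocity of the geodesic, $R$ its Jacobi operator, and $A(s)$ the vector field along it which is $g_v$-dual to $\xi(s)$. Then
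\[
Q_E(\xi)=g_v(RA,A)+3g_v(DA,DA),
\]
where $D$ is the Chern covariant derivative with reference vector $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding $s^2\zeta(s)$ to $\xi$, with $\zeta$ a section of $\Lambda$, changes $Q_E^\Lambda$ by $3\Omega(\xi_1,\zeta_0)+3\Omega(\xi_0,\zeta_1)$. This is the derivative of $3\Omega(\xi,\zeta)=0$, which gives $(i)$. Part $(ii)$ follows from the definition.

For $(iii)$, represent a tangent vector to $T^*\M$ by the initial data $(J,W)$ of the corresponding Jacobi field, so that $\Omega$ is the Wronskian. Differentiation relative to the flow sends $(J,W)$ to $(DJ-W,DW+RJ)$. Hence $\xi_0=(0,A)$, $\xi_1=(-A,DA)$, $\xi_2=(-2DA,D^2A-RA)$, and the first entry of $\xi_3$ is $RA-3D^2A$. Substitute in the definition.
\end{proof}

We record the $1$-jet of a vertical field $\xi=(a,0)$ as $j=(z,a,a')$. From now on, a prime denotes the Levi-Civita derivative along the projected orbit. Then $Q_E(j)$ is a quadratic form in $(a,a')$, whose coefficients depend smoothly on the $4$-jet of $E$ at $z$. Since $R$ is self-adjoint and $Rv=0$, part $(iii)$ shows that a Finsler metric has positive flag curvature if $Q_E(j)>0$ whenever $a\neq0$ and $\ip ap=0$.

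\section{Cheeger deformations}\label{cheeger}

Let a compact group $\Gamma$ act on $\M$, and fix an invariant inner product on its Lie algebra $\mathfrak g$. Let $\mu:T^*\M\to\mathfrak g$ be the moment map. For a $\Gamma$-invariant function $E$, put
\[
\hat E=E+\tfrac12|\mu|^2 .
\]
When $E$ and $\hat E$ are non-degenerate, $\hat E$ is the metric induced on the base by the submersion $\M\times\Gamma\to\M$, $(x,g)\mapsto g^{-1}x$. The next identity is then the counterpart, for $Q$, of the formula for horizontal flags in \cite[Corollary 8]{HJ}. As our $E$ will be degenerate, we prove it directly.

The flows of $E$ and $\frac12|\mu|^2$ commute and preserve $\mu$. Thus, if $z(s)$ is an orbit of $E$, then $\exp(s\mu)z(s)$ is an orbit of $\hat E$. The vertical fields $\xi$ along the former correspond bijectively to the vertical fields $\hat\xi=\exp(s\mu)_*\xi$ along the latter.

\begin{proposition}\label{oneill}
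Let $\eta(s)=\dif\mu(\xi(s))$. Then, at $s=0$,
\begin{equation}\label{oneilleq}
Q_{\hat E}(\hat\xi)=Q_E(\xi)+3\big|\eta'+\tfrac12[\mu,\eta]\big|^2+\tfrac14\big|[\mu,\eta]\big|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $Y_\zeta$ be the Hamiltonian field of $\ip\mu\zeta$, and let $\mathsf d=\operatorname{ad}_\mu$. Then $\Omega(Y_\zeta,\cdot)=\ip{\dif\mu}{\zeta}$ and $\dif\mu(Y_\zeta)=-\mathsf d\zeta$. The flow $\hat\phi_s$ of $\hat E$ satisfies
\[
\dif\hat\phi_s(u)=\exp(s\mu)_*\,\dif\phi_s(u+Y_\theta),\qquad \theta=\int_0^se^{-t\mathsf d}\,\dif\mu(u)\,\dif t .
\]
Solving for $u$, we get
\[
\dif\hat\phi_{-s}\hat\xi(s)=\dif\phi_{-s}\xi(s)-Y_{\theta(s)},\qquad\theta(s)=\Big(\int_0^se^{t\mathsf d}\dif t\Big)\eta(s).
\]
Denoting derivatives at $0$ by subscripts, we have $\theta_0=0$, $\theta_1=\eta_0$, $\theta_2=2\eta_1+\mathsf d\eta_0$ and $\theta_3=3\eta_2+3\mathsf d\eta_1+\mathsf d^2\eta_0$. The difference $\Omega(\hat\xi_k,\hat\xi_l)-\Omega(\xi_k,\xi_l)$ equals
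\[
T_{kl}=\ip{\eta_k}{\theta_l}-\ip{\eta_l}{\theta_k}-\ip{\mathsf d\theta_l}{\theta_k}.
\]
As $\mathsf d$ is skew-symmetric,
\begin{align*}
T_{12}&=2|\eta_1|^2+3\ip{\eta_1}{\mathsf d\eta_0}+|\mathsf d\eta_0|^2-\ip{\eta_0}{\eta_2},\\
T_{03}&=-3\ip{\eta_1}{\mathsf d\eta_0}-|\mathsf d\eta_0|^2+3\ip{\eta_0}{\eta_2}.
\end{align*}
Therefore $\frac32T_{12}+\frac12T_{03}=3|\eta_1+\frac12\mathsf d\eta_0|^2+\frac14|\mathsf d\eta_0|^2$.
\end{proof}

We denote the right-hand side of \eqref{oneilleq} by $\hat Q_E(j)$, where $j$ is the jet of $\xi$. In particular, $\hat Q_E\geq Q_E$.

\section{A degenerate product of spheres}\label{product}

Let $m\in\{2,6\}$, and let $\times$ be the cross product of $\R^{m+1}$. Its automorphism group $\Gamma$ is $SO(3)$ or $G_2$, and is transitive on orthonormal pairs. It acts diagonally on the product of unit spheres $\M=S^m\times S^m$. The orbits are the level sets of $\ip{x_1}{x_2}$, so the action has cohomogeneity one.

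Let $x\wedge y$ be the skew-symmetric map $u\mapsto\ip xuy-\ip yux$. We use the inner product $-\frac12\operatorname{tr}(AB)$ on $\mathfrak{so}(m+1)$, and denote by $\pi$ the orthogonal projection onto $\mathfrak g$. The moment map is
\[
\mu=\pi(x_1\wedge p_1)+\pi(x_2\wedge p_2).
\]

\begin{lemma}\label{algebra}
Let $\kappa=1$ if $m=2$, and $\kappa=2/3$ if $m=6$.
\begin{enumerate}[(i)]
\item For orthonormal $x,y$, the kernel of $\pi(x\wedge y)$ is spanned by $x\times y$. Its operator norm is $\kappa$, and it multiplies lengths by $\kappa$ on the plane of $x$ and $y$.
\item There is $c>0$ such that $|\pi(A)|\geq c|A|$ whenever $A$ has rank at most four.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m=2$, $\pi$ is the identity. For $m=6$, the orthogonal complement of $\mathfrak g$ consists of the maps $J_u=u\times\cdot$. If $|u|=1$, then $J_u$ is a complex structure on $u^\perp$, so that $|J_u|^2=3$. Since $\ip{x\wedge y}{J_u}=\ip u{x\times y}$, we have
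\[
\pi(x\wedge y)=x\wedge y-\tfrac13J_{x\times y}.
\]
Now $(i)$ follows because $J_{x\times y}$ agrees with $x\wedge y$ on the plane of $x$ and $y$. For $(ii)$, the maps of rank at most four form a closed cone, which meets $\ker\pi$ only at $0$.
\end{proof}

Put $I_i=|p_i|$ and $r=I_1/I_2\in[0,\infty]$. Where $I_i>0$, let $e_i=p_i/I_i$, and let $U_i\subset T_{x_i}S^m$ be the orthogonal complement of $x_i$ and $e_i$ in $\R^{m+1}$. A vector $a$ tangent to $\M$ will be written $(a_1,a_2)$, and $n_i$ will denote the $U_i$-component of $a_i$.

Choose a smooth function $\rho$, positive on $(\frac12,2)$ and zero elsewhere, with $\int\rho=\int\lambda\rho(\lambda)\dif\lambda=1$. For the rest of the construction,
\[
E=\tfrac12\Phi(I_1,I_2)^2,\qquad\Phi(I_1,I_2)=\int\max(\lambda I_1,I_2)\rho(\lambda)\,\dif\lambda,\qquad\omega_i=\frac{\partial E}{\partial I_i}.
\]
Then $E=\frac12I_2^2$ for $r\leq\frac12$ and $E=\frac12I_1^2$ for $r\geq2$, so $E$ is smooth on $T^*\M\setminus0$. For $\frac12<r<2$, both $\omega_i$ are positive and the matrix $E''=(\partial^2E/\partial I_i\partial I_k)$ is positive definite. We refer to $\{r\leq\frac12\}$ and $\{r\geq2\}$ as the first and second \emph{faces}.

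The flow of $E$ moves $x_i$ along a great circle with velocity $\omega_ie_i$, and $p_i$ is parallel. Its linearization is
\[
q'=\sG a,\qquad a'=-\sK q .
\]
Here $\sG=\Hess E$ equals $E''$ on the span of $e_1,e_2$ and $\omega_i/I_i$ on $U_i$. The operator $\sK$ vanishes on that span and equals $\omega_iI_i$ on $U_i$. On the $i$-th face, both vanish on the $i$-th factor. They commute, are non-negative, and are parallel along the orbits. We put $\sR=\sG\sK$, which is $\omega_i^2$ on $U_i$.

\begin{lemma}\label{formula}
Let $\Lambda=\{(a,Sa)\}$ be the graph of a field $S$ of symmetric operators. Let $\xi=(a,q)$ with $q=Sa$ and $a''\equiv0$. Then
\begin{equation}\label{Qgraph}
\begin{split}
Q_E^\Lambda(\xi)={}&3\ip{\sG a'}{a'}+\ip{\sG\sR a}{a}+3\ip{\sK q'}{q'}+\ip{\sK\sR q}{q}\\
&+3\ip{\sR a'}{q}-3\ip{\sR a}{q'}-\tfrac32\ip{a'}{q''}-\tfrac12\ip a{q'''}.
\end{split}
\end{equation}
\end{lemma}
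\begin{proof}
Differentiation relative to the flow sends $(a,q)$ to $(a'+\sK q,q'-\sG a)$. This is $\xi_1$, and iterating,
\begin{align*}
\xi_2&=(2\sK q'-\sR a,\ q''-2\sG a'-\sR q),\\
\xi_3&=(3\sK q''-3\sR a'-\sK\sR q,\ q'''-3\sR q'+\sG\sR a).
\end{align*}
Substitute in the definition of $Q_E^\Lambda$.
\end{proof}

In particular,
\begin{equation}\label{Qzero}
Q_E(j)=3\ip{\sG a'}{a'}+\sum_i\frac{\omega_i^3}{I_i}|n_i|^2\geq0,
\end{equation}
where the $i$-th summand is zero on the $i$-th face. Moreover, the terms in \eqref{oneilleq} are
\begin{equation}\label{eta}
\eta=\sum_i\pi(x_i\wedge a_i),\qquad\eta'=\sum_i\pi(x_i\wedge a_i'+\omega_ie_i\wedge n_i).
\end{equation}
The kernel of $\sG$ is either zero or the tangent space to one factor, where $\dif\mu$ is injective by Lemma \ref{algebra}. Hence $\Hess\hat E=\sG+|\dif\mu|^2$ is positive definite. Thus $\hat E$ defines a Finsler metric, and its flag curvature is non-negative.

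Consider the compact set of jets
\[
\mathcal J=\{(z,a,a'):|p|=1,\ \ip ap=0,\ |a|^2+|a'|^2=1\}.
\]
Where $I_2>0$, define
\begin{equation}\label{B}
B_2a=\frac1{I_2}\Big(x_1\times\Big(a_1-\frac{\ip{a_2}{e_2}}{I_2}\,p_1\Big)\Big)^{U_2},
\end{equation}
the superscript denoting orthogonal projection. Define $B_1a\in U_1$ by exchanging the factors.

\begin{lemma}\label{zeros}
Let $j\in\mathcal J$ satisfy $\hat Q_E(j)=0$. Then $a'=0$. If $r<2$, then $n_2=0$ and $B_2a\neq0$. If $r>\frac12$, then $n_1=0$ and $B_1a\neq0$.
\end{lemma}
\begin{proof}
By \eqref{oneilleq} and \eqref{Qzero}, we have $\sG a'=0$, $\eta'=0$ and $[\mu,\eta]=0$, and $n_i=0$ whenever $\omega_i>0$. Then $\eta'=\dif\mu(a')$ by \eqref{eta}. So $a'$ lies in the kernel of $\Hess\hat E$, and it vanishes.

By symmetry, it remains to show that $B_2a\neq0$ when $r<2$. Write $a=\lambda p+(\zeta,0)$ with $\lambda=\ip{a_2}{e_2}/I_2$. Since $a\neq0$ is orthogonal to $p$, we have $\zeta\neq0$. The skew-symmetric map $\mu$ commutes with $\eta-\lambda\mu=\pi(x_1\wedge\zeta)$, whose kernel is spanned by $b=x_1\times\zeta$. Therefore $\mu b=0$, that is,
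\[
\pi(x_2\wedge p_2)b=-\pi(x_1\wedge p_1)b .
\]
If $B_2a=0$, then $b$ lies in the plane of $x_2$ and $e_2$, and the left-hand side has length $\kappa I_2|b|$. If $r\leq\frac12$, the right-hand side has length at most $\kappa I_1|b|$, which is smaller. If $r>\frac12$, then $\zeta$ is a multiple of $p_1$ and the right-hand side is zero. Both cases are contradictory.
\end{proof}

\section{Two canonical transformations}\label{canonical}

Consider the $\Gamma$-invariant functions, positively homogeneous of degree one,
\[
f_1=\ip{x_2\times p_2}{e_1},\qquad f_2=\ip{x_1\times p_1}{e_2}.
\]
The function $f_i$ is smooth where $I_i>0$. We denote its local Hamiltonian flow by $\psi_i^t$. This flow is equivariant and commutes with the dilations of the fibers.

\begin{lemma}\label{flow}
The flow $\psi_2^t$ keeps the vector $e_2\in\R^{m+1}$ fixed, and acts on $(x_1,p_1)$ by the rotation $\exp(tJ_{e_2})$, where $J_u=u\times\cdot$. In particular, it preserves $I_1$. The same holds with the factors exchanged.
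\end{lemma}
\begin{proof}
With $b=x_1\times p_1$, Hamilton's equations on the second factor are $\dot x_2=b^{U_2}/I_2$ and $\nabla_tp_2=\ip b{x_2}e_2$. So $e_2$ is parallel along a curve whose velocity is orthogonal to it. Hence it is constant in $\R^{m+1}$. On the first factor, $f_2=\ip{p_1}{e_2\times x_1}$ is the momentum of the Killing field $J_{e_2}$.
\end{proof}

Fix $\delta>0$ and a point $z_*$. We will work near $z_*$ in one of two situations:
\begin{enumerate}[(I)]
\item $\frac12<r(z_*)<2$, and $\psi^\eps$ is $\psi_1^\eps\circ\psi_2^{\delta\eps}$ or $\psi_2^{\delta\eps}\circ\psi_1^\eps$. We put $U=U_1\oplus U_2$, $f=f_1+\delta f_2$ and $B=B_1+\delta B_2$.
\item $r(z_*)\leq\frac12$, and $\psi^\eps=\psi_2^{\delta\eps}$. We put $U=U_2$, $f=\delta f_2$ and $B=\delta B_2$.
\end{enumerate}
In both cases, let $W$ be the orthogonal complement of $U$ in $T\M$. The splitting $W\oplus U$ is parallel along the orbits of $E$, and is preserved by $\sG$ and $\sK$. Differentiating $f$ twice gives
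\[
\Hess f(w,n)=\ip{Bw}n\qquad(w\in W,\ n\in U).
\]
For small $\eps$, the distribution $\psi^\eps_*\ver$ is the graph of a symmetric $S$. This $S$ is smooth in $(z,\eps)$, and
\begin{equation}\label{S}
S=\eps\Hess f+O(\eps^2).
\end{equation}
The next lemma is exact. It is the reason why no second-order correction to $\psi^\eps$ will be needed.

\begin{lemma}\label{exact}
In both situations, $S(W)\subset U$.
\end{lemma}
\begin{proof}
In (I), consider the foliation by the level sets of $(e_1,e_2)$. In (II), consider the level sets of $(x_1,e_2)$. By Lemma \ref{flow}, $\psi^\eps$ preserves the foliation. The variation of $e_i$ in $\R^{m+1}$ along $(a,q)$ is $n_i/I_i-\ip{q_i}{e_i}x_i$. So in both cases the tangent distribution of the foliation is
\[
\mathcal N=\{(a,q):a\in W,\ q\in U\}.
\]
It follows that $\psi^\eps_*\ver\cap\mathcal N=\psi^\eps_*(\ver\cap\mathcal N)$ has the dimension of $W$. Being contained in the graph of $S$, it projects onto $W$.
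\end{proof}

\begin{proposition}\label{gain}
In both situations, if $\eps_k\to0^+$ and $j_k\to(z_*,w_*,0)$ with $w_*\in W$, then
\[
\liminf_k\ \eps_k^{-2}\,Q_{E\circ\psi^{\eps_k}}(j_k)\geq\tfrac14\ip{\sK\sR Bw_*}{Bw_*}.
\]
\end{proposition}
\begin{proof}
We omit the index $k$. By Lemma \ref{Qlemma}, $Q_{E\circ\psi^\eps}(j)$ is given by \eqref{Qgraph}, evaluated at the jet $j^\eps=(z,a,a')$ of the first component of $\psi^\eps_*\xi$. This jet depends smoothly on $(j,\eps)$ and $j^0=j$, so it also tends to $(z_*,w_*,0)$. Write $a=w+n$ according to $W\oplus U$, and put $N=|n|+|n'|$. Then $N\to0$ and $w'\to0$.

Observe that $\sR|_W$, and all the derivatives of $B|_W$ along the flow of $E$, tend to zero. In (I) they vanish identically, because $U_i$ and $x_i\times e_i$ are constant along the orbits. In (II) they are $O(\omega_1)$ by \eqref{B}, and $\omega_1(z_*)=0$. We now estimate the last four terms of \eqref{Qgraph}.

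The terms $\ip{a'}{q''}$ and $\ip a{q'''}$ are combinations of derivatives of $S$ of order at least one, evaluated on $a$ and $a'$. The $WW$-block of these derivatives is zero by Lemma \ref{exact}. By \eqref{S}, the $WU$-block is $o(\eps)$ and the $UU$-block is $O(\eps)$. Hence both terms are $o(\eps)N$.

By Lemma \ref{exact} again, the $W$-components of $q$ and $q'$ are $O(\eps N)$. The $U$-component of $q$ is $\eps Bw+o(\eps)$, and that of $q'=S'a+Sa'$ is $o(\eps)$. Therefore
\[
\ip{\sR a}{q'}=o(\eps)N,\qquad\ip{\sR a'}q=\eps\ip{\sR n'}{Bw}+o(\eps)N .
\]
Discarding non-negative terms and completing the square, we see that \eqref{Qgraph} is at least
\[
3\ip{\sG y}y+\ip{\sG\sR n}n+\tfrac{\eps^2}4\ip{\sK\sR Bw}{Bw}-o(\eps)N-o(\eps^2),
\]
where $y=n'+\frac\eps2\sK Bw$. At $z_*$, both $\sG$ and $\sR$ are positive definite on $U$, and $N\leq|n|+|y|+O(\eps)$. So the first two terms absorb $o(\eps)N$, up to an error $o(\eps^2)$.
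\end{proof}

\section{Invariant metrics of positive flag curvature}\label{metrics}

Although $\psi_1^t$ is not defined where $p_1=0$, the function $E\circ\psi_1^t$ extends smoothly there. Indeed, $\psi_1^t$ preserves $I_2$, so for small $t$ we have $E\circ\psi_1^t=E$ on $\{\frac14\leq r\leq\frac13\}$. We define $E\circ\psi_1^t$ to be $E$ on $\{r\leq\frac13\}$. Likewise, $E\circ\psi_2^t$ is defined to be $E$ on $\{r\geq3\}$.

Choose a smooth function $\chi(r)$ equal to $1$ for $r\leq\frac34$ and to $0$ for $r\geq\frac43$, and put
\begin{equation}\label{Eeps}
E_\eps=\chi\,(E\circ\psi_1^\eps)\circ\psi_2^{\delta\eps}+(1-\chi)\,(E\circ\psi_2^{\delta\eps})\circ\psi_1^\eps .
\end{equation}
For small $\eps$, this function is smooth on $T^*\M\setminus0$, jointly with $\eps$. It is $\Gamma$-invariant and positively homogeneous of degree two, and $E_0=E$. We make no claim about its convexity. However, $\hat E_\eps=E_\eps+\frac12|\mu|^2$ is close to $\hat E$, and so it defines an invariant Finsler metric.

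\begin{theorem}\label{main}
If $\delta>0$ is small enough, then $\hat E_\eps$ has positive flag curvature for all sufficiently small $\eps>0$. Hence $S^2\times S^2$ and $S^6\times S^6$ carry Finsler metrics of positive flag curvature which are invariant under the diagonal actions of $SO(3)$ and $G_2$, respectively. For these metrics, both projections are Finsler submersions onto round spheres.
\end{theorem}
\begin{proof}
By Lemma \ref{Qlemma} and Proposition \ref{oneill}, it suffices to show that $\hat Q_{E_\eps}>0$ on $\mathcal J$.

We first choose $\delta$. By Lemma \ref{zeros} and compactness, there is $c_0>0$ such that
\[
\tfrac14\,\omega_1^3I_1|B_1a|^2\geq c_0
\]
at every zero of $\hat Q_E$ in $\mathcal J$ with $\frac34\leq r\leq\frac43$. On $\{\frac23\leq r\leq\frac32\}$, the function $E\circ\psi_1^t\circ\psi_2^u-E\circ\psi_2^u\circ\psi_1^t$ is smooth in $(t,u,z)$ and vanishes when $tu=0$. Hence there is $C_0$, independent of $\delta\in(0,1]$, such that on this part of $\mathcal J$
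\begin{equation}\label{patch}
\big|Q_{E_\eps}-Q_{E\circ\psi_1^\eps\circ\psi_2^{\delta\eps}}\big|\leq C_0\,\delta\,\eps^2
\end{equation}
for small $\eps$. Fix $\delta\in(0,1]$ with $C_0\delta<c_0$.

Suppose that there are $\eps_k\to0^+$ and $j_k\in\mathcal J$ with $\hat Q_{E_{\eps_k}}(j_k)\leq0$. We may assume that $j_k\to j_*$. As $\hat Q_E\geq0$, the limit is a zero of $\hat Q_E$, and it is described by Lemma \ref{zeros}. We omit the index $k$ and distinguish two cases.

\emph{Case 1: $\frac12<r(j_*)<2$.} Proposition \ref{gain} applies in situation (I). Since $B_1$ and $B_2$ take values in orthogonal spaces, its lower bound is at least $\frac14\omega_1^3I_1|B_1a|^2>0$. If $r(j_*)\notin[\frac34,\frac43]$, then $E_\eps$ is one of the two compositions near $j_*$. Otherwise, we use \eqref{patch} and the choice of $\delta$. Either way, $\hat Q_{E_\eps}(j)\geq Q_{E_\eps}(j)>0$ for large $k$, a contradiction.

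\emph{Case 2: $j_*$ lies over a face.} Now that $\delta$ is fixed, the two faces are treated in the same way, so we assume that $r(j_*)\leq\frac12$. Put $E^\flat_\eps=E\circ\psi_2^{\delta\eps}$. Apply Proposition \ref{gain} in situation (II), to both $\eps_k$ and $2\eps_k$. By Lemma \ref{zeros}, we obtain $c>0$ such that, for large $k$,
\begin{equation}\label{flatgain}
Q_{E^\flat_\eps}(j)\geq c\eps^2,\qquad Q_{E^\flat_{2\eps}}(j)\geq0 .
\end{equation}
By Taylor's formula, $2\hat Q_{E^\flat_\eps}=\hat Q_E+\hat Q_{E^\flat_{2\eps}}+O(\eps^2)$. Combining this with \eqref{flatgain}, we find $c'>0$ with
\begin{equation}\label{coercive}
\hat Q_{E^\flat_\eps}(j)\geq c'\big(\hat Q_E(j)+\eps^2\big).
\end{equation}

Near any point with $r<\frac12$, we have $E_\eps=E^\flat_\eps$ for small $\eps$. So every Taylor coefficient in $\eps$ of $E_\eps-E_\eps^\flat$ vanishes to infinite order on the first face. Along our sequence, therefore,
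\[
Q_{E_\eps}=Q_{E^\flat_\eps}+\eps P+o(\eps^2),\qquad P=\tfrac{\partial}{\partial t}\big|_{t=0}Q_{E\circ\psi_1^t},
\]
and $P$ is a quadratic form in $(a,a')$ whose coefficients vanish on that face. For the same reason, the values of $\eta'$ for $E_\eps$ and for $E_\eps^\flat$ differ by $o(\eps)$. Using $|u+v|^2\geq\frac12|u|^2-|v|^2$ in \eqref{oneilleq}, and $Q_{E^\flat_\eps}(j)\geq0$, we get
\begin{equation}\label{compare}
\hat Q_{E_\eps}(j)\geq\tfrac12\hat Q_{E^\flat_\eps}(j)+\eps P(j)-o(\eps^2).
\end{equation}
We claim that
\begin{equation}\label{claim}
|P(j)|\leq o(1)\,\hat Q_E(j)^{1/2}.
\end{equation}
With \eqref{coercive} and \eqref{compare}, this gives $\hat Q_{E_\eps}(j)>0$ for large $k$, which is the desired contradiction.

The claim is trivial if $r(j_*)<\frac12$. So let $r(j_*)=\frac12$. Then $I_1$ is bounded away from zero and $\omega_1\to0$. At $j_*$, the operator $\sG$ is zero on the first factor and the identity on the second. Hence \eqref{Qzero} gives, for some constant $C$,
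\[
|a_2'|^2+|n_2|^2\leq C\,Q_E(j)+o(1)|a_1'|^2 .
\]
The bivectors $x_1\wedge a_1'$ and $e_1\wedge n_1$ are orthogonal, and their combinations have rank at most four. By \eqref{eta} and Lemma \ref{algebra},
\[
|a_1'|^2+\omega_1^2|n_1|^2\leq C\big(|\eta'|^2+|a_2'|^2+|n_2|^2\big).
\]
Since $|\eta'|^2\leq C\hat Q_E(j)$ by \eqref{oneilleq}, we conclude, with a larger $C$, that
\begin{equation}\label{control}
|a'|+|n_2|+\omega_1|n_1|\leq C\,\hat Q_E(j)^{1/2}.
\end{equation}

Let $j_0$ be the jet obtained from $j$ by replacing $a'$ and $n_2$ with zero. As the coefficients of $P$ tend to zero,
\[
|P(j)-P(j_0)|\leq o(1)(|a'|+|n_2|).
\]
To compute $P(j_0)$, express $Q_{E\circ\psi_1^t}(j_0)$ by \eqref{Qgraph} at the displaced jet $j_0^t$, as in the proof of Proposition \ref{gain}. Differentiating at $t=0$, with $H=\Hess f_1$ and $a$ the vector of $j_0$,
\[
P(j_0)=\dif Q_E\big(\partial_tj_0^t|_{t=0}\big)-3H'(\sR a,a)-\tfrac12H'''(a,a).
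\]
By \eqref{Qzero}, the differential of $Q_E$ at $j_0$ is $O(\omega_1^2|n_1|)$. Next, $a=w+n_1$ with $w$ in the span of $e_1,e_2$, and $\sR a=\omega_1^2n_1$. For parallel $w$ and $n_1$, we have $H(w,w)=0$, the value $H(w,n_1)=\ip{B_1w}{n_1}$ is constant along the flow, and
\[
H(n_1,n_1)=-\ip{x_2\times p_2}{e_1}\,|n_1|^2/I_1^2 .
\]
Each derivative of the last expression along the flow produces a factor $\omega_1$. Thus $P(j_0)=O(\omega_1^2|n_1|)$, and \eqref{claim} follows from \eqref{control}.

It remains to consider the projections. Where $p_1=0$, the flow $\psi_2^t$ fixes $(x_2,p_2)$ and keeps $p_1=0$. So $\hat E_\eps=\frac12I_2^2+\frac12|\pi(x_2\wedge p_2)|^2$ there, which is a constant multiple of $I_2^2$. By \eqref{dualsub}, the second projection is a Finsler submersion onto a round sphere. The first is analogous.
\end{proof}

\begin{corollary}
There is a closed simply connected Finsler four-manifold with positive flag curvature and an effective isometric circle action which is not homotopy equivalent to $S^4$ or $\mathbb{CP}^2$. In dimensions $4$ and $12$, there are closed simply connected Finsler manifolds of positive flag curvature and cohomogeneity one which are not homotopy equivalent to any rank one symmetric space.
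\end{corollary}

\begin{remark}
By \cite{HK,Ver}, neither of the two actions preserves a Riemannian metric of positive sectional curvature. The derivative of \eqref{Eeps} at $\eps=0$ is
\[
\omega_1\ip{x_2\times p_2}{x_1}+\delta\,\omega_2\ip{x_1\times p_1}{x_2},
\]
which is odd in $p$. So our metrics are not reversible.
\end{remark}

\section{Four-manifolds with an action of a two-torus}\label{torus}

Let us see that symmetry rank one cannot be increased in the four-dimensional example. The following is the Finslerian version of the four-dimensional case of \cite{GS}, up to diffeomorphism.

\begin{theorem}\label{twotorus}
A closed simply connected Finsler four-manifold $\M$ with positive flag curvature and an effective isometric action of $T^2$ is diffeomorphic to $S^4$ or $\mathbb{CP}^2$.
\end{theorem}
\begin{proof}
By Orlik and Raymond \cite{OR}, the orbit space is a polygon with $k\geq2$ vertices, and the action is free over its interior. The isotropy circles along the edges determine $\M$ up to equivariant diffeomorphism. Moreover, $\M$ is $S^4$ for $k=2$ and $\mathbb{CP}^2$ for $k=3$.

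For $k\geq3$, the manifold is therefore the quotient of the moment-angle manifold of the polygon, which lies in $\mathbb C^k$, by a free action of a subtorus (see \cite{DJ,BP}). Complex conjugation induces a smooth involution $\tau$ of $\M$ with $\tau(tx)=t^{-1}\tau(x)$ for $t\in T^2$. Its fixed set $\Sigma$ is a closed connected surface made of four copies of the polygon, with $2k$ edges and $k$ vertices. So $\chi(\Sigma)=4-k$.

For $x\in\Sigma$, we have $T_x\M=T_x\Sigma\oplus\nu_x$, where $\nu_x$ is the $(-1)$-eigenspace of $\dif\tau$. Restricting $F^*$ to the annihilator of $\nu_x$ defines a smooth Finsler metric on $\Sigma$. If the orbit of $x$ is free, its tangent space is $\nu_x$. Near such an $x$, the projection onto $\Sigma$ along the orbits satisfies \eqref{dualsub}, and hence it is a Finsler submersion.

A Finsler submersion does not decrease the curvature of horizontal flags when passing to the base (\cite[Theorem 6.1]{AD}, \cite[Corollary 8]{HJ}). So the flag curvature of $\Sigma$ is at least the minimum flag curvature of $\M$ on a dense set, and by continuity everywhere. By the Bonnet--Myers theorem \cite{BCS}, $\Sigma$ has finite fundamental group. Therefore $\chi(\Sigma)>0$ and $k\leq3$.
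\end{proof}

\end{document}
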